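\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf R}
\newcommand{\U}{\mathbf U}
\newcommand{\T}{\mathbf T}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Quasiconformal harmonic surfaces]{Lipschitz bounds of optimal order for quasiconformal harmonic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a normalized $K$-quasiregular harmonic mapping of the unit disk into $\R^n$ which spans a Dini smooth Jordan curve $\gamma$. With no assumption on the image surface, we prove that $|\nabla u|\le|\gamma|\exp(53K\lambda D)$, where $\lambda$ is the chord-arc constant and $D$ is the Dini integral of $\gamma$. Up to the numerical factor, the exponent is optimal in $K$, $\lambda$ and $D$ simultaneously. For self-mappings of the disk fixing the origin, the best Lipschitz constant is $\exp((\pi^2/4+o(1))K)$. For a wider class of curves we show that $|\nabla u|$ is comparable to the modulus of a polynomial. It follows that quasiconformal harmonic mappings between $\mathscr C^{1,\mu}$ surfaces are bi-Lipschitz. This settles two conjectures of Kalaj.
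\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We write $\U$, $\T$ and $\mathbf H$ for the unit disk, the unit circle and the upper half-plane, and we put $B_r^+=\{z=x+iy\in\mathbf H:|z|<r\}$. For a differentiable mapping $u=(u^1,\dots,u^n)$ of a plane domain into $\R^n$, $n\ge2$, let
$$|\nabla u|=\max_{|\xi|=1}|\nabla u\,\xi|,\qquad l(\nabla u)=\min_{|\xi|=1}|\nabla u\,\xi|,$$
and $J_u=|u_x\wedge u_y|=|\nabla u|\,l(\nabla u)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\subsection{Quasiregular harmonic mappings}
A mapping is \emph{harmonic} if its coordinates are harmonic. A harmonic mapping is \emph{$K$-quasiregular} if
\begin{equation}\label{qr}
|\nabla u|\le K\,l(\nabla u),\qquad\text{equivalently}\qquad|\nabla u|^2\le KJ_u .
\end{equation}
It is \emph{$K$-quasiconformal} if it is also a homeomorphism onto its image. Its \emph{branch points} are the zeros of the holomorphic vector $u_y+iu_x$. On a surface these notions refer to isothermal coordinates.

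If $P$ is the orthogonal projection onto any hyperplane through the origin, then \eqref{qr} implies
\begin{equation}\label{proj}
K^{-2}|\nabla u|^2\le|Pu_x|^2+|Pu_y|^2\le2|\nabla u|^2,
\end{equation}
because $\nabla u$ maps some unit vector into that hyperplane.

\subsection{Boundary curves}
Let $\gamma\subset\R^n$ be a $\mathscr C^1$ Jordan curve of length $|\gamma|$, and let $g:\R\to\gamma$ be a periodic arc-length parametrization. The \emph{chord-arc constant} $\lambda$ is the least number such that any $a,b\in\gamma$ are joined by a subarc of length at most $\lambda|a-b|$. Put
$$\omega(t)=\max_{|a-b|\le t}|g'(a)-g'(b)|,\qquad D=\int_0^{|\gamma|}\frac{\omega(t)}t\,dt .$$
The curve is \emph{Dini smooth} if $D<\infty$. The function $\omega$ is nondecreasing, subadditive and at most $2$. Since $g'$ has mean zero, we have $1\le|\gamma|^{-1}\int_0^{|\gamma|}\omega\le D$.

We call $\gamma$ \emph{Dini flat} if there are a $\mathscr C^1$ diffeomorphism $G:\R/2\pi\mathbf Z\to\gamma$, a bounded nondecreasing function $\beta$ with $\int_0^1\beta(r)\,dr/r<\infty$, and vectors $V(s,r)$ such that
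\begin{equation}\label{flat}
|G(s+t)-G(s)-tV(s,r)|\le r\beta(r)\qquad(s\in\R,\ |t|\le r).
\end{equation}
Dini smooth curves are Dini flat, with $V(s,r)=G'(s)$. The converse fails. Near the origin, the graph of $x/\log(1/|x|)$ admits $\beta(r)\asymp\log^{-2}(1/r)$, while $\omega(r)\asymp\log^{-1}(1/r)$.

\subsection{Mappings spanning a curve}
As in Plateau's problem, $u:\U\to\R^n$ \emph{spans} $\gamma$ if it extends continuously to $\overline\U$ and $u(e^{it})=g(f(t))$, where $f$ is continuous and nondecreasing and $f(t+2\pi)=f(t)+|\gamma|$. It is \emph{normalized} if the images of the cube roots of unity divide $\gamma$ into three arcs of equal length.

\subsection{Background and statement of the main results}
Pavlovi\'c \cite{Pav} proved that quasiconformal harmonic self-mappings of $\U$ are bi-Lipschitz. For those fixing the origin, Partyka and Sakan \cite{PS} obtained the Lipschitz constant $K^{3K+1}2^{5(K-1/K)/2}$. For plane domains, Kalaj proved the Lipschitz property for $\mathscr C^{1,\mu}$ boundaries \cite{K08} and later for Dini smooth boundaries \cite{K15}. The bi-Lipschitz property in these two cases is due to Bo\v zin and Mateljevi\'c \cite{BM} and to Kalaj and Zhong \cite{KZ}, respectively. For mappings between domains in space see \cite{GK,KZ}. Boundary regularity of minimal surfaces, the case $K=1$, is classical \cite{Nit,W70,Les}.

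For general $K$, mappings between $\mathscr C^{2,\mu}$ surfaces were treated in \cite{KM}. Kalaj \cite{K} then proved that a $K$-quasiconformal harmonic mapping of $\U$ onto a regular $\mathscr C^{1,\mu}$ surface with $\mathscr C^{1,\mu}$ boundary is Lipschitz. If the mapping is normalized, $|\gamma|=1$ and $\omega(t)\le C_\gamma t^\mu$, the logarithm of his constant has order
\begin{equation}\label{old}
\frac{K\lambda^2}{\mu}\log\frac{K\lambda C_\gamma}{\mu}.
\end{equation}
The final remarks of \cite{K} contain two conjectures: that regularity of the surface is not needed for this theorem, and that the mapping is bi-Lipschitz when the surface is $\mathscr C^{1,\mu}$ regular. We prove both, under weaker assumptions on the curve.

\begin{theorem}\label{A}
Let $u:\U\to\R^n$ be a normalized $K$-quasiregular harmonic mapping spanning a Dini smooth Jordan curve $\gamma$. Then
$$|\nabla u(z)|\le|\gamma|\,e^{53K\lambda D},\qquad z\in\U ,$$
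and so $u$ is Lipschitz with the same constant.
\end{theorem}

In the situation of \eqref{old} we have $D\le(2/\mu)\log(eC_\gamma)$. Thus one factor $\lambda$ disappears from \eqref{old}, and so do $K$, $\lambda$ and $\mu$ under the logarithm. The order of our exponent cannot be lowered. Let $L(K,\gamma)$ be the supremum of $|\nabla u(z)|/|\gamma|$ over all $u$ and $z$ in Theorem~\ref{A}. Let $L_0(K)$ be the best Lipschitz constant for $K$-quasiconformal harmonic mappings of $\U$ onto itself with $u(0)=0$.

\begin{theorem}\label{B}
{\rm(a)} For every Dini smooth Jordan curve $\gamma\subset\R^n$,
$$L(K,\gamma)\ge\frac{\diam\gamma}{7|\gamma|}\,e^{K/4}.$$

{\rm(b)} There are absolute constants $c,C_0>0$ with the following property. For all $\lambda_0,D_0\ge C_0$ there is a plane $\mathscr C^{1,1}$ curve with $\lambda\le\lambda_0$, $D\le D_0$ and $L(K,\gamma)\ge e^{cK\lambda_0D_0}$ for all $K\ge1$.

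{\rm(c)} For the circle,
$$\lim_{K\to\infty}\frac{\log L(K,\T)}K=\frac{\pi^2}3,\qquad\lim_{K\to\infty}\frac{\log L_0(K)}K=\frac{\pi^2}4 .$$
\end{theorem}

The next theorem also bounds the derivative from below. It assumes neither injectivity, nor monotonicity on the boundary, nor continuity up to the boundary.

\begin{theorem}\label{C}
Let $\gamma\subset\R^n$ be a Dini flat Jordan curve. Let $u:\U\to\R^n$ be a nonconstant quasiregular harmonic mapping with $\dist(u(z),\gamma)\to0$ as $|z|\to1$. Then there are a polynomial $Q\not\equiv0$ and a constant $C$, both depending on $u$, such that
$$C^{-1}|Q|\le l(\nabla u)\le|\nabla u|\le C|Q|\quad\text{in }\U .$$
In particular, $u$ is Lipschitz and has finitely many branch points.
\end{theorem}

\begin{theorem}\label{E}
Let $\mathcal N$ and $\mathcal M$ be compact connected surfaces with boundary, embedded in Euclidean spaces, of class $\mathscr C^{1,\mu}$ and $\mathscr C^1$ respectively. Assume that the boundary curves of $\mathcal M$ are Dini flat. Then every quasiconformal harmonic mapping of the interior of $\mathcal N$ onto the interior of $\mathcal M$ is bi-Lipschitz.
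\end{theorem}

Already in the plane, Theorem~\ref{E} allows more general targets than the Dini smooth ones of \cite{K15,KZ}.

Section~2 contains the lemmas and Section~3 the proofs of the theorems. Our estimate \eqref{jac} is an interior counterpart of the boundary estimate of the Jacobian in \cite{K}. We use it in a differential inequality, which replaces the Mori type theorem and the approximation argument of \cite{K,K15}. Subharmonic functions of the distance to the boundary were used in this subject in \cite{K11}; see \cite{KZ} for the Dini case. Our regularized distance is of the kind introduced by David, Feneuil and Mayboroda \cite{DFM}. The idea of controlling a derivative through its argument on the boundary comes from Warschawski's work on Kellogg's theorem \cite{W61,W70}.

\section{Auxiliary results}

\subsection{The boundary function}\label{bf}
Let $u$ be a $K$-quasiregular harmonic mapping spanning a Dini smooth curve $\gamma$. Fix $\tau\in\R$ and put
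$$v(z)=u\Big(e^{i\tau}\frac{1+iz}{1-iz}\Big),\qquad\varphi(t)=f(\tau+2\arctan t),\qquad T(t)=g'(\varphi(t)).$$
Then $v$ is harmonic and $K$-quasiregular in $\mathbf H$, and $v(t)=g(\varphi(t))$ on $\R$. Integration by parts in Poisson's formula gives
\begin{equation}\label{poisson}
v_x(z)=\frac1\pi\int_\R\frac{y\,T(t)}{|t-z|^2}\,d\varphi(t),\qquad
v_y(z)=\frac1\pi\int_\R\frac{(t-x)T(t)}{|t-z|^2}\,d\varphi(t).
\end{equation}
For $t\ge0$ let $s(t)=\varphi(t)-\varphi(-t)$, the length of the arc $v([-t,t])$. Define the positive decreasing function
$$A(y)=\int_0^\infty\frac{t\,\omega(s(t))}{t^2+y^2}\,ds(t),\qquad y>0 .$$

\begin{lemma}\label{key}
If $s(2y)\le\frac23|\gamma|$, then $s(y)\le27K\lambda\,yA(y)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\omega(s(y))\le1$.} Write $A=A(y)$ and
$$p=\int_0^\infty\frac y{t^2+y^2}\,ds(t)\ge\frac{s(y)}{2y}.$$
We have $\langle T(t),T(0)\rangle\ge1-\frac12\omega(s(|t|))^2$. This is at least $\frac12$ for $|t|\le y$, and at least $\frac12-\omega(s(|t|))$ for $|t|>y$. Hence \eqref{poisson} gives $\pi|v_x(iy)|\ge p/2-A$.

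Next, $|T(t')\wedge T(t)|\le|T(t')-T(t)|\le\omega(s(\max\{|t|,|t'|\}))$, so
$$|t|\,|T(t')\wedge T(t)|\le|t|\,\omega(s(|t|))+|t'|\,\omega(s(|t'|)).$$
Therefore
\begin{equation}\label{jac}
\pi^2J_v(iy)=\left|\iint\frac{y\,t\;T(t')\wedge T(t)}{(t'^2+y^2)(t^2+y^2)}\,d\varphi(t')\,d\varphi(t)\right|\le2pA .
\end{equation}
If $p>2A$, then $|v_x|^2\le KJ_v$ yields $p^2/4-pA\le2KpA$. So in any case $p\le12KA$, and $s(y)\le24KyA$.

\emph{Case 2: $\omega(s(y))>1$.} Let $z=re^{i\theta}$ with $y\le r\le2y$. By \eqref{poisson},
$$r|v_r(z)|\le\frac1\pi\int_\R\frac{|t|\,r\sin\theta}{|t-z|^2}\,d\varphi(t).$$
Both arcs of $\gamma$ joining $v(r)$ to $v(-r)$ have length at least $s(y)/2$. Since $|v_\theta|\le Kr|v_r|$, we obtain
\begin{equation}\label{chord}
\frac{s(y)}{2\lambda}\le|v(r)-v(-r)|\le\int_0^\pi|v_\theta|\,d\theta\le\frac K\pi\int_0^\infty\log\left|\frac{r+t}{r-t}\right|ds(t).
\end{equation}
Differentiating the Poisson representation of $\log|t+iy|$ with respect to $t$ gives
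$$\int_0^\infty\log\left|\frac{r+t}{r-t}\right|\frac{2yr\,dr}{(r^2+y^2)^2}=\frac{\pi t}{t^2+y^2}.$$
Multiply \eqref{chord} by $2yr(r^2+y^2)^{-2}$ and integrate over $[y,2y]$. The result is
\begin{equation}\label{aver}
\frac{3s(y)}{20\lambda y}\le K\int_0^\infty\frac t{t^2+y^2}\,ds(t).
\end{equation}
Choose $y'<y$ with $s(y')=s(y)/2$. The kernel in \eqref{aver} increases on $[0,y]$, so $[0,y']$ contributes no more than $[y',y]$. For $t\ge y'$, subadditivity gives $\omega(s(t))>\frac12$. Thus the integral in \eqref{aver} is at most $4A(y)$, and $s(y)\le\frac{80}3K\lambda\,yA(y)$.
\end{proof}

\begin{lemma}\label{ode}
Let $b,s_0>0$. Suppose that $s(2b)\le\frac23|\gamma|$ and $s(b)\le s_0$ for every $\tau$. Then
$$|\nabla u|\le\frac{27K^2\lambda|\gamma|}{2b}\exp\Big(49K\lambda\int_0^{s_0}\frac{\omega(t)}t\,dt\Big)\quad\text{in }\U .$$
\end{lemma}

\begin{proof}
Let $M=27K\lambda$. Take $y,t\in(0,b]$ with $s(t)>0$. Lemma~\ref{key}, applied at $\max\{y,t\}$, and the monotonicity of $A$ and $s$ give $1/A(y)\le M\max\{y,t\}/s(t)$. Split the integral
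$$-A'(y)=\int_0^\infty\frac{2yt\,\omega(s(t))}{(t^2+y^2)^2}\,ds(t)$$
at $t=b$. For $0<y\le b$ we get
$$-\frac{A'(y)}{A(y)}\le M\int_0^b\frac{2yt\max\{y,t\}}{(t^2+y^2)^2}\,\frac{\omega(s(t))}{s(t)}\,ds(t)+\frac{2y}{b^2+y^2}.$$
Now integrate in $y$. Since
$$\int_0^\infty\frac{2yt\max\{y,t\}}{(t^2+y^2)^2}\,dy=1+\frac\pi4<\frac{49}{27},$$
we find $A(y)\le2A(b)E$ for $0<y\le b$, where $E$ is the exponential in the statement. Also $A(b)\le|\gamma|/b$. A second application of Lemma~\ref{key} gives
$$f(\tau+2\arctan y)-f(\tau-2\arctan y)\le2M|\gamma|Ey/b$$
for all $\tau$ and all $y\le b$. Letting $y\to0$, we see that $f$ is Lipschitz with constant $M|\gamma|E/(2b)$. The same constant bounds $|\partial_tu(re^{it})|$, and \eqref{qr} gives $|\nabla u|\le K|\partial_tu|/r$. As $|\nabla u|$ is subharmonic, the lemma follows on letting $r\to1$.
\end{proof}

\subsection{Dini flat curves}
In the rest of this section $\gamma$ is Dini flat. By \eqref{flat}, $V(s,r)\to G'(s)$ uniformly as $r\to0$, and $|V(s,r)-V(s,r')|\le3\beta(r')$ for $r\le r'\le2r$. Iteration gives
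\begin{equation}\label{rot}
|V(s,r)-V(s,r')|\le3\beta(r')\big(1+\log_2(r'/r)\big),\qquad r\le r'.
\end{equation}
Define $\rho=0$ on $\gamma$, and off $\gamma$ put
$$\rho(w)=\frac1{R(w)},\qquad R(w)=\int_{-\pi}^\pi\frac{dt}{|w-G(t)|^2}.$$

\begin{lemma}\label{rho}
There is a continuous nondecreasing function $\eta\ge0$ with $\int_0^1\eta(t)\,dt/t<\infty$ and the following property. If $d=\dist(w,\gamma)>0$ is small, then $\rho(w)\asymp d$ and
$$|\nabla\rho(w)-c\nu|+\big|\tfrac12\nabla^2(\rho^2)(w)-c^2P\big|\le C\eta(d)$$
for some number $c\asymp1$, some orthogonal projection $P$ onto a hyperplane, and some unit vector $\nu=P\nu$, all three depending on $w$.
\end{lemma}

\begin{proof}
We may assume that $G(0)$ is a point of $\gamma$ nearest to $w$. Put $V=V(0,d)$ and $\ell(t)=G(0)+tV$. Since $w-G(0)$ is orthogonal to $G'(0)$ and $V$ is close to $G'(0)$, we have $|w-\ell(t)|\asymp d+|t|$. Since $G$ is bi-Lipschitz, also $|w-G(t)|\asymp d+|t|$ for $|t|\le\pi$. With $r=d+|t|$, \eqref{flat} and \eqref{rot} give
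$$|G(t)-\ell(t)|\le Cr\beta(r)\big(1+\log(r/d)\big).$$
Let $\delta$ be the distance to the line $\ell$, and let $c=|V|/\pi$. The function $R_\ell(w')=\int_\R|w'-\ell(t)|^{-2}dt$ equals $1/(c\delta(w'))$. For $j=0,1,2$, comparison of the integrands yields
$$|\nabla^j(R-R_\ell)(w)|\le C+C\int_d^\infty\frac{\beta(r)(1+\log(r/d))}{r^{2+j}}\,dr\le\frac{C\eta(d)}{d^{1+j}},$$
where
$$\eta(d)=d+\int_1^\infty\beta(td)\,\frac{1+\log t}{t^2}\,dt .$$
This $\eta$ satisfies the Dini condition, because $\int_0^t\beta(r)\,dr/r\le C(1+\log t)$ for $t\ge1$. At $w$ we have $R_\ell\asymp1/d$ and $|\nabla^jR_\ell|\le Cd^{-1-j}$. Hence $\rho\asymp d$ and
$$|\nabla(\rho-c\delta)|+|\nabla^2(\rho^2-c^2\delta^2)|\le C\eta(d)$$
there. Take $\nu=\nabla\delta(w)$ and $P=\frac12\nabla^2(\delta^2)$, the projection onto $V^\perp$.
\end{proof}

In the next three lemmas, $u$ is a nonconstant $K$-quasiregular harmonic mapping of $B_1^+$ such that $\dist(u(z),\gamma)\to0$ whenever $z$ tends to a point of $(-1,1)$. Constants may depend on $u$.

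\begin{lemma}\label{lip}
The derivative $\nabla u$ is bounded near $0$.
\end{lemma}

\begin{proof}
Put $\sigma=\rho\circ u$ on a small half-disk $B_a^+$. At a point where $\sigma>0$, apply Lemma~\ref{rho} with $w=u(z)$, and put $E=c^2(|Pu_x|^2+|Pu_y|^2)$. By \eqref{proj}, $E\asymp|\nabla u|^2$. As $u$ is harmonic,
$$\tfrac12\Delta(\sigma^2)\ge(1-C\eta(d))E,\qquad|\nabla\sigma|^2\le(1+C\eta(d))E .$$
So, if $a$ is small, on the set $\{\sigma>0\}$ we have
\begin{equation}\label{sub}
\Delta(\sigma^2)\ge C_1^{-1}|\nabla u|^2,\qquad\sigma\Delta\sigma\ge-C_1\eta(C_1\sigma)|\nabla\sigma|^2 .
\end{equation}
Define $\chi$ by $\chi(0)=0$ and $\chi'(t)=\exp\int_0^tC_1\eta(C_1r)\,dr/r$. Then $\chi(t)\ge t$, and $\chi(\sigma)$ is subharmonic where $\sigma>0$. Being continuous and nonnegative, $\chi(\sigma)$ is subharmonic in all of $B_a^+$, and so is $\sigma^2$. The function $\chi(\sigma)$ is bounded and tends to zero on the diameter. Comparison with the harmonic measure of the semicircle gives $\sigma(z)\le Cy$ in $B_{a/2}^+$.

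Away from its isolated branch points $u$ is an immersion, so $\{\sigma=0\}=u^{-1}(\gamma)$ has area zero. Thus the first inequality in \eqref{sub} holds in $B_a^+$ in the sense of measures. For $z$ near $0$, test it against a cutoff function which equals $1$ on $\{|\zeta-z|<y/2\}$, is supported in $\{|\zeta-z|<3y/4\}$, and has Laplacian $O(y^{-2})$. This gives
$$\int_{|\zeta-z|<y/2}|\nabla u|^2\le Cy^2 .$$
Since $|\nabla u|^2$ is subharmonic, $|\nabla u(z)|\le C$.
\end{proof}

Thus, near $0$, the mapping $u$ has Lipschitz boundary values $F(x)\in\gamma$. From now on $P$ is the projection onto the normal hyperplane of $\gamma$ at $F(0)$, and
$$\Psi=Pu_y+iPu_x .$$
This is a holomorphic mapping into $\mathbf C^n$, bounded near $0$, and $|\Psi|\asymp|\nabla u|$ by \eqref{proj}. For the facts on Hardy spaces used below see \cite{Dur}.

\begin{lemma}\label{fact}
Near $0$ we have $\Psi=z^ke^hW$, where $k\ge0$ is an integer, $h$ is a holomorphic function, $W$ is a holomorphic vector, $1\le|W|\le C$, and
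\begin{equation}\label{slow}
|\im h|+|\im W|+y|h'|+y|W'|\to0\quad\text{as }z\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Statements about boundary values are understood almost everywhere. The boundary value of $u_x$ is $F'(x)$, which is tangent to $\gamma$ at $F(x)$. Hence $|\im\Psi(x)|=|PF'(x)|=o(|\Psi(x)|)$ as $x\to0$. Also $\Psi(x)\ne0$, by the uniqueness theorem for bounded holomorphic functions. So the holomorphic function $q=\sum_m\Psi_m^2$ satisfies
$$q(x)=(1+o(1))|\Psi(x)|^2\quad\text{as }x\to0 .$$
Choose $a$ so small that on $(-a,a)$ we have $|q|\ge\frac12|\Psi|^2$ and $\theta=\frac12\arg q$ satisfies $|\theta|\le\frac14$. Put
$$h_0(z)=\frac1\pi\int_{-a}^a\frac{\theta(t)}{t-z}\,dt .$$
Then $\im h_0$ is the Poisson integral of $\theta$, so $|e^{-4h_0}|\le\re(e^{-4h_0})/\cos1$. Hence $qe^{-2h_0}$ belongs to the Hardy space $H^2(B_a^+)$. Its boundary values on $(-a,a)$ are positive, so it extends holomorphically across this interval by reflection. Near $0$ the extension has the form $z^{2k}e^{2h_1}$, with $h_1$ holomorphic and real on the real axis.

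Decrease $a$, and put $h=h_0+h_1$ and $W=z^{-k}e^{-h}\Psi$. Then $\sum W_m^2=1$, so $|W|\ge1$. On $(-a,a)$ we have $|W|^2=|\Psi|^2/|q|\le2$. In the formula
$$\log|W|=\log|\Psi|-\re(k\log z+h)$$
the vector $\Psi$ is bounded, and $k\log z+h$ has bounded imaginary part and so lies in $H^2(B_a^+)$. Therefore $\log|W|$ is majorized by the Poisson integral, in $B_a^+$, of its integrable boundary values. It follows that $W$ is bounded near $0$.

The bounded harmonic functions $\im h$ and $\im W$ have boundary values which tend to $0$ as $x\to0$. So they tend to $0$ as $z\to0$. The interior gradient estimate gives the rest of \eqref{slow}.
\end{proof}

\begin{lemma}\label{order}
Near $0$ we have $|\nabla u(z)|\asymp|z|^k$. Moreover, there are a vector $c_0\ne0$ and a sequence of radii $r\to0$ along which
\begin{equation}\label{blow}
r^{-k-1}P\big(u(rz)-u(0)\big)\to c_0\im z^{k+1},\qquad z\in B_1^+ .
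\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa>0$ be small. Call a pair $(x,r)$, with $x$ real and $r>0$, \emph{admissible} in either of two cases:
\begin{itemize}
\item $x=0$ and $r\le\kappa$; then put $j=k+1$;
\item $0<|x|\le\kappa$ and $r\le\kappa|x|$; then put $j=1$.
\end{itemize}
In Steps 1 and 2 the constants do not depend on the admissible pair. Put
$$N(r)=r|\Psi(x+ir)|\le Cr,\qquad U(z)=\frac{u(x+rz)-u(x)}{N(r)} .$$

\emph{Step 1: the shape of $U$.} We may assume that $y|h'|\le\frac12$ in the region considered. Then Lemma~\ref{fact} gives $N(r')\asymp N(r)$ for $r/2\le r'\le r$, and
$$|\nabla U(z)|\le C(\im z)^{-1/2}\qquad(|\re z|\le1,\ 0<\im z\le1).$$
So the mappings $U$ are uniformly bounded and equicontinuous on $\overline{B_1^+}$. By \eqref{slow}, there is a real unit vector $c=\pm\re W(x+ir)/|\re W(x+ir)|$ such that
$$\frac{\Psi(x+rz)}{|\Psi(x+ir)|}-cz^{j-1}\to0\quad\text{as }\kappa\to0,$$
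locally uniformly in $z\in\mathbf H$ and uniformly over admissible pairs. Integrating, and using equicontinuity and $U(0)=0$, we get
\begin{equation}\label{shape}
\sup_{B_1^+}\big|PU-j^{-1}c\im z^j\big|\to0\quad\text{as }\kappa\to0 .
\end{equation}

\emph{Step 2: the size of $N(r)$.} Consider the vector
$$\alpha(r)=r^{-j}\int_0^\pi\big(u(x+re^{i\theta})-u(x)\big)\sin j\theta\,d\theta .$$
Green's formula in $B_r^+$, applied to the Lipschitz harmonic mapping $u(x+z)-u(x)$ and to $\im z^j$, gives
\begin{equation}\label{green}
\alpha'(r)=-\frac j{r^{2j+1}}\int_{-r}^rt^{j-1}\big(F(x+t)-F(x)\big)\,dt .
\end{equation}
Write $F(x)=G(s)$. As $U$ is bounded and $G$ is bi-Lipschitz, there is $C_1$ such that
$$F([x-r,x+r])\subset G\big([s-C_1N(r),s+C_1N(r)]\big).$$
Let $P_r$ be the projection onto $V(s,C_1N(r))^\perp$. By \eqref{flat} and \eqref{rot},
\begin{equation}\label{err}
\begin{gathered}
|P_r(F(x+t)-F(x))|\le CN(r)\beta(Cr)\quad(|t|\le r),\\
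|P_r-P_{r/2}|\le C\beta(Cr).
\end{gathered}
\end{equation}
Also $P_r\to P$ uniformly as $\kappa\to0$. For small $\kappa$, \eqref{shape} therefore shows that
$$m(r):=|P_r\alpha(r)|\asymp|\alpha(r)|\asymp r^{-j}N(r).$$
Now \eqref{green} and \eqref{err} give
\begin{align*}
|m(r/2)-m(r)|&\le|(P_{r/2}-P_r)\alpha(r/2)|+\int_{r/2}^r|P_r\alpha'(t)|\,dt\\
&\le C\beta(Cr)\,m(r).
\end{align*}
By the Dini condition we can fix $\kappa$ so that $\sum_{\nu\ge0}C\beta(C2^{-\nu}\kappa)\le\frac12$. Then $m(2^{-\nu}r)\asymp m(r)$ uniformly in $\nu$. Consequently
\begin{equation}\label{const}
t^{-j}N(t)\asymp r^{-j}N(r),\qquad0<t\le r .
\end{equation}

\emph{Step 3: conclusion.} For $x=0$, \eqref{const} says that $|\Psi(iy)|\asymp y^k$. So $\re h$ is bounded on the imaginary axis near $0$. Since $y|h'|\le\frac12$, it is bounded near $0$ in the sector $y\ge\kappa|x|$, and there $|\Psi|\asymp|z|^k$. For $0<y<\kappa|x|$, \eqref{const} gives
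$$|\Psi(x+iy)|\asymp|\Psi(x+i\kappa|x|)|\asymp|z|^k .$$
Finally, \eqref{blow} follows from \eqref{shape} with $x=0$, because then $N(r)\asymp r^{k+1}$.
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem~\ref{A}]
The interval $[-\frac12,\frac12]$ corresponds to an arc of $\T$ of length $4\arctan\frac12<2\pi/3$. This arc lies in the union of two of the three normalizing arcs. Hence $s(\frac12)\le\frac23|\gamma|$ for every $\tau$. Lemma~\ref{ode} with $b=\frac14$ and $s_0=|\gamma|$ gives
$$|\nabla u|\le54K^2\lambda|\gamma|\,e^{49K\lambda D}.$$
It remains to note that $54K^2\lambda\le e^{4K\lambda}$ and $D\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
All our examples arise in the same way. Let $S$ be the linear map which multiplies the first coordinate by $K$. By Douglas' theorem \cite{Dou}, the rectifiable Jordan curve $S\gamma$ is spanned by a harmonic mapping $X$ satisfying \eqref{qr} with constant $1$, whose boundary function is a homeomorphism. In the plane we take a Riemann mapping for $X$. Then $u=S^{-1}X$ is a $K$-quasiregular harmonic mapping spanning $\gamma$. A M\"obius change of variable makes it normalized.

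(a) Let $d=\diam\gamma$. Choose coordinates so that two points of $\gamma$ at distance $d$ lie on the first axis. Then $Y=(u^2,\dots,u^n)$ satisfies $|Y|\le d$. Apply \eqref{proj} to $X=(Ku^1,Y)$, and use Parseval's identity on circles centered at $z$. This gives
$$K^2|\nabla u^1(z)|^2\le|Y_x(z)|^2+|Y_y(z)|^2\le\frac{2d^2}{(1-|z|)^2}.$$
There is $\zeta\in\T$ with $|u^1(\zeta)-u^1(0)|\ge d/2$. Integrate along $[0,\zeta]$, using the last estimate where $1-|z|\ge e^{-K/4}$. We obtain
$$\frac d2\le\frac{\sqrt2\,d}4+e^{-K/4}\sup|\nabla u| ,$$
and (a) follows since $\frac12-\frac{\sqrt2}4>\frac17$.

For (b) and (c), let $\gamma$ bound a plane domain $\{|w_2|<H(w_1)\}$. Put $a=u^1(0)$, and let $E$ be the arc of $\gamma$ lying beyond the line $w_1=a'$, as seen from $u(0)$. We use the Ahlfors--Beurling estimate \cite[Theorem~IV.6.1]{GM}: if vertical crosscuts of length $\vartheta(x)$, $x\in I$, separate a point of a Jordan domain from a boundary arc, then the harmonic measure of the arc at that point is at most $\frac8\pi\exp(-\pi\int_Idx/\vartheta(x))$. For the domain bounded by $S\gamma$ this gives
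\begin{equation}\label{crowd}
\frac{|E|}{\sup|\nabla u|}\le|u^{-1}(E)|\le16\exp\bigg(-\frac{\pi K}2\bigg|\int_a^{a'}\frac{dx}{H(x)}\bigg|\bigg),
\end{equation}
where $|\cdot|$ denotes the length of an arc.

(b) Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon,\delta\le\frac14$ put
$$H(x)=\varepsilon x+\chi(x/\delta)(\delta-\varepsilon x)+(1-\chi(x))(1-\varepsilon x),\qquad\delta\le x\le2 .$$
Then $H\ge\varepsilon x$, with equality on $[2\delta,1]$, and $|H'|\le C$, $|H''|\le C/\delta$. Here all constants are absolute. Extend the graph of $H$ to $[0,3]$ by quarter circles of radii $\delta$ and $1$.

The resulting curve $\gamma$ is $\mathscr C^{1,1}$, has length $\asymp1$, and has curvature at most $C/\delta$. Hence $D\le C_1\log\frac1{2\delta}$. Two points $p,q$ of its upper half are joined by an arc of length at most $C|p-q|$. The points $p$ and $\bar p$ are joined by an arc of length at most $C\im p/\varepsilon$. Since $|p-\bar q|\ge\max\{\im p,|p-q|\}$, it follows that $\lambda\le C_1/\varepsilon$.

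Apply \eqref{crowd} with $a'=2\delta$ if $a\ge\sqrt{2\delta}$, and with $a'=1$ otherwise. In both cases $|E|\ge\pi\delta$, and
$$\sup|\nabla u|\ge\frac{\pi\delta}{16}\exp\Big(\frac{\pi K}{4\varepsilon}\log\frac1{2\delta}\Big).$$
Take $\varepsilon=C_1/\lambda_0$ and $\log\frac1{2\delta}=D_0/C_1$. For large $C_0$ this proves (b).

(c) \emph{Lower bounds.} Here $H(x)=\sqrt{1-x^2}$. If $a\le0$, then \eqref{crowd} with $a'=\cos(1/K)$ gives
$$\log\sup|\nabla u|\ge\frac{\pi K}2\arccos a-\log(8K)-\frac\pi2 .$$
Choosing $X(0)=0$, we have $a=0$, which gives the lower bound for $L_0(K)$. Next choose $X$ so that $u$ fixes the cube roots of unity. The arc $\T\cap\{w_1\le-\frac12\}$ then has a preimage of length $2\pi/3$. So either $a\le-\frac12$, or \eqref{crowd} with $a'=-\frac12$ gives $\arccos a\ge2\pi/3-O(1/K)$. This gives the lower bound for $L(K,\T)$.

\emph{Upper bounds.} Let $u$ be any mapping in one of the two classes, and use the notation of Section~\ref{bf}. Put $s_*=4\pi/3$ in the normalized case and $s_*=\pi$ in the case $u(0)=0$. Fix $0<\varepsilon<1$. The terms $o(1)$ below tend to zero as $K\to\infty$, uniformly in $u$, $\tau$ and $y$. First,
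\begin{equation}\label{start}
s(1/K)\le s_*+o(1),\qquad s(1/K)\le4\pi/3\quad\text{for large }K .
\end{equation}
For normalized mappings this was shown in the proof of Theorem~\ref{A}. Suppose that $u(0)=0$ and $s(1/K)=\pi+2\theta>\pi$. Off an arc of length $O(1/K)$, the boundary values of $u$ lie in a half-plane at distance $\sin\theta$ from the origin. Their mean is zero, so $\theta=O(1/K)$.

Let $b$ be the largest number in $(0,K^{-2}]$ with $s(b)\le\varepsilon$. Call $y\in(b,K^{-2})$ \emph{good} if $s(K^2y)-s(K^{-2}y)\le K^{-1/2}$. The integral of this difference over $(0,\infty)$ with respect to $dy/y$ is $8\pi\log K$. So the remaining $y$ form a set of logarithmic measure $o(K)$.

Let $y$ be good. Rotate the image so that $v(\pm y)=e^{\pm i\theta}$, where $\theta=s(y)/2\in[\varepsilon/2,2\pi/3]$. Outside the set $\{K^{-2}y\le|t|\le K^2y\}$, the kernel $y^2/(t^2+y^2)$ is within $K^{-4}$ of the indicator function of $[-y,y]$, and $|t|y/(t^2+y^2)\le K^{-2}$. This set has $d\varphi$-measure $o(1)$, and on it $T(t)=ie^{\pm i\theta}+o(1)$. By \eqref{poisson},
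$$\pi y\,v_x(iy)=2i\sin\theta+o(1).$$
Thus $e=v_x(iy)/|v_x(iy)|=i+o(1)$, and \eqref{poisson} also gives
$$\pi y\,|e\wedge v_y(iy)|\le(\sin\theta+o(1))\,m(y)+2\pi K^{-2},$$
where $m(y)=\int_0^\infty ty(t^2+y^2)^{-1}ds(t)$. By \eqref{qr}, $|v_x|\le K|e\wedge v_y|$ at $iy$. Hence $Km(y)\ge2-o(1)$ for good $y$. On the other hand, by \eqref{start},
$$\int_0^{K^{-2}}m(y)\,\frac{dy}y=\int_0^\infty\arctan\frac1{K^2t}\,ds(t)\le\frac\pi2s_*+o(1).$$
Adding the logarithmic measures of the good and the remaining $y$, we get $\log(1/b)\le(\pi s_*/4+o(1))K$.

Apply Lemma~\ref{ode} with the infimum of $b$ over $\tau$ and with $s_0=\varepsilon$. For the circle $\omega(t)\le t$ and $\lambda=\pi/2$, so
$$\log\sup|\nabla u|\le\Big(\frac{\pi s_*}4+\frac{49\pi}2\varepsilon+o(1)\Big)K .$$
As $\varepsilon$ is arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Every $a\in\overline\U$ has a neighborhood in which $|\nabla u(z)|\asymp|z-a|^{k(a)}$ for some integer $k(a)\ge0$. For $a\in\U$ this holds because $u_y+iu_x$ is holomorphic. For $a\in\T$ it is Lemma~\ref{order}, after a M\"obius change of variable. At the other points of such a neighborhood $k$ vanishes. By compactness, $k(a)>0$ for only finitely many $a$. Put $Q(z)=\prod_a(z-a)^{k(a)}$. Compactness and \eqref{qr} give the assertion.
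\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By the theorems of Korn--Lichtenstein and Kellogg (see \cite{DHKW}), every point of $\mathcal N$ is the center of an isothermal chart, defined on a disk or a half-disk, which is a $\mathscr C^1$ diffeomorphism up to the boundary. Let $u$ be the given mapping in such a chart. We show that $|\nabla u|\asymp1$ near $0$.

At an interior point, $u(z)-u(0)=\re(cz^j)+O(|z|^{j+1})$ with $j\ge1$ and $c\in\mathbf C^n\setminus\{0\}$. The leading term inherits \eqref{qr}. So $\re c$ and $\im c$ are linearly independent, and they span the tangent plane of $\mathcal M$ at $u(0)$. The orthogonal projection onto this plane is injective on $\mathcal M$ near $u(0)$. Its composition with $u$ is therefore an injective plane mapping of local degree $\pm j$. Hence $j=1$.

Now consider a boundary point. A homeomorphism between the interiors is proper, so $\dist(u(z),\partial\mathcal M)\to0$ along the diameter. By connectedness, the image of a small half-disk stays near a single boundary curve $\gamma$. Thus Lemma~\ref{order} applies. Let $\nu$ be the inner conormal of $\mathcal M$ at $u(0)$. For $w\in\mathcal M$ tending to $u(0)$, the distance from $P(w-u(0))$ to the ray $\{t\nu:t\ge0\}$ is $o(|w-u(0)|)$. Since $|u(z)-u(0)|\le C|z|^{k+1}$, the limit in \eqref{blow} takes its values in that ray. For $k\ge1$ the function $\im z^{k+1}$ changes sign in $B_1^+$. Hence $k=0$.

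By compactness and \eqref{qr}, the differentials of the mapping and of its inverse are bounded. On a compact connected embedded $\mathscr C^1$ surface with boundary, the intrinsic and Euclidean distances are comparable. So the mapping is bi-Lipschitz.
\end{proof}

\subsection{Remarks}
The Dini conditions on $\omega$ and $\beta$ cannot be replaced by any weaker modulus, even for conformal mappings in the plane. We recall the classical example. Let $\omega_0$ be a concave modulus of continuity with $\int_0^1\omega_0(t)\,dt/t=\infty$. Let $\Omega\subset\mathbf H$ be a bounded convex domain whose boundary is the graph of $\psi(x)=\int_0^{|x|}\omega_0$ near $0$ and is $\mathscr C^{1,1}$ elsewhere. Let $X:\mathbf H\to\Omega$ be conformal with $X(0)=0$. Convexity gives $|X'|\ge c$ near $0$, so Poisson's formula yields
$$\frac{\im X(iy)}y\ge\frac1\pi\int_0^{t_0}\frac{\psi(c't)}{t^2+y^2}\,dt\to\infty\quad\text{as }y\to0 .$$

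The polynomial in Theorem~\ref{C} may vanish on $\T$ even if $u$ is injective and conformal. An example is $z\mapsto(z^3,z^4)\in\mathbf C^2$ on the disk $|z-i|<1$, whose boundary curve is $\mathscr C^{1,1/3}$. The mappings $z^{3m+1}$ show that the uniform bound of Theorem~\ref{A} fails if we assume only $u(\T)=\gamma$ and fix the images of three points. Finally, we do not claim that the number $53$ is best possible; the exact coefficient of $K$ has been determined here only for the circle.

\end{document}
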